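\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
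\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\KP}{\mathcal{KP}_{G,N}}
\newcommand{\hGO}{{\widehat{G}_{\cO}}}
\newcommand{\lv}{{\lambda^\vee}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hs}{\heartsuit}
\newcommand{\ot}{\otimes}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Koszul-perverse sheaves via highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cautis and Williams which constructs the Koszul-perverse t-structure on the Braverman-Finkelberg-Nakajima space of triples and classifies the simple objects of its heart. Truncations come from a finite induction on scaling weights. Simple objects are classified by their highest weight components, and each one is exhibited as the image of an explicit restriction map.
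\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a connected complex reductive group $G$ together with a finite-dimensional representation $N$. Cautis and Williams \cite{CW2} attach to this pair an abelian category $\KP$ whose simple objects form a canonical basis of the quantized $K$-theoretic Coulomb branch. Our aim is to give a simpler proof of their main theorem, which produces $\KP$ as the heart of a t-structure.

Set $\cO := \C[[t]]$ and $\cK := \C((t))$, and let $\Gr := G_\cK/G_\cO$ be the affine Grassmannian. The space of triples $\cR$ of \cite{BFN} is the derived intersection, inside $\Gr \times N_\cK$, of the bundles $\Gr \times N_\cO$ and $\cT := \{([g],s) : s \in gN_\cO\}$. Let $i_1, i_2$ be the embeddings of $\cR$ in these two bundles and $\sigma_1, \sigma_2$ their zero sections. The group $\hGO := (G_\cO \rtimes \C^\times) \times \C^\times$ acts on everything, its two copies of $\C^\times$ rotating the loop and scaling $N$. We obtain functors
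$$ \Phi_a := \sigma_a^* i_{a*} : \Coh^{\hGO}(\cR) \to \Coh^{\hGO}(\Gr), \qquad a = 1,2. $$
We equip the target with the perverse coherent t-structure of \cite{AB}, regraded by scaling weights as recalled in Section~\ref{sec:perverse}.

\begin{Theorem}[{\cite[Thms. 1.1, 4.1]{CW2}}, cf. Theorem \ref{thm:main}]\label{thm:intro}
Exactly one t-structure on $\Coh^{\hGO}(\cR)$ makes $\Phi_1$ t-exact, and it is also the only one making $\Phi_2$ t-exact. It is bounded and its heart $\KP$ has finite length. Up to shifts, the simple objects of $\KP$ correspond to Weyl group orbits of pairs $(\lv,\mu)$ of a coweight and a weight.
\end{Theorem}

The proof rests on three observations.
\begin{enumerate}
\item A coherent sheaf on a bundle such as $\Gr \times N_\cO$ has a finite filtration by pullbacks from the base, one for each scaling weight. It can be truncated one weight at a time.
\item A sheaf on a finite stage of $\cR$ is a module over a Koszul complex. Tensoring with this complex is t-exact, so the truncation of a module is a module.
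\item Simple objects behave like highest weight modules, the highest weight space being a simple object on $\Gr$.
\end{enumerate}
The third yields a closed formula. If $\cL$ is a simple object on $\Gr$, the corresponding simple object of $\KP$ is
\begin{equation}\label{eq:intro}
S(\cL) = \im\big( \cL \ot \cO_{\cR^k} \longrightarrow \cL \ot \cO_{\Gr \times t^k N_\cO} \big), \qquad k \gg 0.
\end{equation}
Here $\cR^k$ is the intersection of the two bundles formed in $\Gr \times t^{-k}N_\cO$ (over the support of $\cL$), the arrow is restriction of functions, and the image is taken in $\KP$.

Our proof of Theorem \ref{thm:intro} occupies Sections \ref{sec:koszul} and \ref{sec:KP}, and takes only definitions from \cite{CW2}. In Section \ref{sec:conv} we deduce that convolution is t-exact. The remaining structures listed in \cite[Thm. 1.2]{CW2}, namely associativity, duals and renormalized $r$-matrices, are constructed there on all of $\Coh^{\hGO}(\cR)$ without reference to a t-structure, and then pass formally to the heart. We do not reprove those results.

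\subsection{Relation to earlier work}

The only earlier proof we know is the original one, and the later treatments \cite{Cau, Lia, CV} refer back to it. Following \cite{AJS, Pol}, it generates a t-structure on quasi-coherent sheaves and then shows that truncation preserves coherence, using a resolution of the diagonal on a projective completion and an ascending chain argument. To classify simples it restricts t-structures to open and closed subschemes, which calls for ind-coherent sheaves and the resolution property. It then constructs intermediate extensions and splits the derived structure over each stratum. None of these steps is needed below. As a result the underlying lifting theorem (Theorem \ref{thm:lift}) holds without the boundedness and chain conditions of \cite[Thms. 3.1, 3.31]{CW2}, and applies directly in infinite rank.

From \cite{CW2} we keep the notion of a Koszul t-structure, the t-exactness of Koszul complexes, and the plan of treating bundles before their intersections. The formulation in terms of derived kernels follows \cite{Cau}. The filtration in (1) is an instance of the baric decompositions of \cite[Sec. 3]{HL} (see also \cite{Orl, BFK}), and truncating along it is a form of gluing \cite[Sec. 1.4]{BBD}. Over a point the resulting heart consists of the linear complexes of Koszul duality \cite{BGS}. The argument for (3) is the classical one realizing a simple module as the image of a Verma module in a dual Verma module; compare \cite{HN} for graded algebras with a triangular decomposition. Its use here was suggested by the description of $\KP$ through Clifford algebras announced in \cite[Sec. 1]{CW2}, on which we do not rely.

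\subsection{An abelian example}

Take $G = \C^\times$ and $N = \C$, and let $\cL$ be the structure sheaf of the base point of $\Gr$. With $k=1$, the arrow in (\ref{eq:intro}) is the composition
$$ \cO_{N_\cO \times_{t^{-1}N_\cO} N_\cO} \longrightarrow \cO_{N_\cO} \longrightarrow \cO_{tN_\cO}. $$
The fiber of the first map and the cone of the second are both copies of $\cO_{N_\cO}$ generated in cohomological degree $-1$ and scaling weight $-1$, so both lie in $\KP$. Hence in $\KP$ the first map is an epimorphism, while the second, though a surjection of sheaves, is a monomorphism. Thus $S(\cL) \cong \cO_{N_\cO}$. The same composition occurs in \cite[Sec. 1.5]{CW2} as a renormalized $r$-matrix.

\section{Conventions}\label{sec:conventions}

\subsection*{Categorical conventions}
\begin{itemize}
\item Derived categories are stable $\infty$-categories, with mapping spaces $\Map$ and $\Hom := \pi_0 \Map$. Indexing is cohomological, and iterated extensions are finite.
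\item Let $\Phi: \catC \to \catD$ be conservative and t-exact. As $\Phi$ commutes with truncation, we have $\catC^{\leq 0} = \Phi^{-1}(\catD^{\leq 0})$ and $\catC^{\geq 0} = \Phi^{-1}(\catD^{\geq 0})$. So no other t-structure on $\catC$ makes $\Phi$ t-exact, and this one is bounded if that of $\catD$ is. On hearts, $\Phi$ detects monomorphisms and epimorphisms and preserves strict inclusions. So an object is simple, Noetherian, or Artinian whenever its image is. We use these remarks freely.
\end{itemize}

\subsection*{Sheaf-theoretic conventions}
\begin{itemize}
\item We work over $\C$. Functors and fiber products are derived, maps are equivariant, and $Y^\cl$ is the classical truncation of $Y$.
\item The schemes carrying our sheaves are locally spectra of coherent rings. We write $\Coh^H(Y) \subset \QCoh^H(Y)$ for the bounded $H$-equivariant complexes with finitely presented cohomology sheaves.
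\item If $X$ is a Noetherian scheme, $H$ is affine and $\cA \in \Coh^H(X)$, then $\Hom(\cA,-)$ commutes with filtered colimits of complexes that are uniformly bounded below. This is standard on the schemes $H^r \times X$, and passes to $X/H$ by the descent spectral sequence, which lies in a quadrant.
\item For an ind-scheme, $\Coh^H$ is the filtered colimit under pushforward of the categories attached to the stages of its presentation. In particular, every object and every morphism comes from some stage.
\end{itemize}

\section{Koszul t-structures}\label{sec:koszul}

Throughout this section $X$ is a classical Noetherian scheme with an action of an affine group scheme $H$, and $\C^\times \subset H$ is a central subgroup acting trivially on $X$. Each $\cA \in \QCoh^H(X)$ is the direct sum of its weight components $\cA_n$. The sum is finite if $\cA$ is coherent, and there are no nonzero maps between different weights.

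Given $p: Y \to X$, a t-structure on $\Coh^H(Y)$ is called \emph{Koszul} if $- \ot p^*\cE[j]$ is t-exact for every finite-rank locally free sheaf $\cE$ on $X$ of weight $-j$ \cite[Def. 3.8]{CW2}. We fix a Koszul t-structure on $\catD := \Coh^H(X)$. The functors $\cA \mapsto \cA_n$ are t-exact, being summands of the identity.

By a \emph{bundle} we mean the limit $V = \lim V^\ell$ of a tower of surjections between finite-rank equivariant vector bundles of weight one on $X$. We write $\pi: V \to X$ for the projection and $\sigma$ for the zero section. A linear map from $V$ to a finite-rank bundle $Q$ has a \emph{derived kernel}
$$ i: Y_Q := V \times_Q X \longrightarrow V. $$
Such a map factors through some $V^\ell$, hence can be written as $V \onto P \to Q$ with $P$ of finite rank. If $V \to Q$ is surjective then it is flat, and $Y_Q$ is again a bundle. We call it a \emph{sub-bundle} of $V$.

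\begin{Theorem}\label{thm:lift}
Let $Y := Y_Q$ and $\Phi := \sigma^* i_*: \Coh^H(Y) \to \catD$.
\begin{enumerate}
\item The functor $\Phi$ is conservative, and is t-exact for a unique t-structure on $\Coh^H(Y)$. This t-structure is Koszul.
\item Suppose $Y = V_1 \times_W V_2$ for sub-bundles $V_1, V_2$ of a bundle $W$. The presentations of $Y$ as the derived kernel of $V_1 \to W/V_2$ and of $V_2 \to W/V_1$ give the same t-structure.
\item Sending $\cF$ to the highest weight component of $\Phi(\cF)$ is a bijection from simple objects of $\Coh^H(Y)^\hs$ to simple objects of $\catD^\hs$. For any factorization $V \onto P \to Q$ as above, its inverse is
$$ \cL \mapsto S(\cL) := \im\big( \cL \ot \cO_{Y_Q} \to \cL \ot \cO_{Y_P} \big). $$
\end{enumerate}
\end{Theorem}

Section \ref{sec:bundles} proves (1) when $Y = V$. Section \ref{sec:kernels} proves (1) and (2) in general, and Section~\ref{sec:simples} proves (3).

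\subsection{Koszul t-structures on bundles}\label{sec:bundles}

The functor $\sigma^*$ preserves coherence. Indeed, locally on $X$ a finitely presented sheaf on $V$ is the flat pullback of one on some $V^\ell$, and the zero section of $V^\ell$ is a regular immersion.

\begin{Lemma}\label{lem:filtration}
Let $\cF \in \Coh^H(V)$ be nonzero.
\begin{enumerate}
\item The sheaf $\pi_*\cF$ has a highest weight $n$, and the restriction map $\pi_*\cF \to \sigma^*\cF$ is an isomorphism in weights $\geq n$. In particular, $\sigma^*$ is conservative.
\item There is an exact triangle $\pi^*(\sigma^*\cF)_n \to \cF \to \cF'$ with $\sigma^*\cF' \cong \bigoplus_{m<n} (\sigma^*\cF)_m$. Hence $\cF$ is an iterated extension of the sheaves $\pi^*(\sigma^*\cF)_m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Over an affine open subset of $X$, the sheaf $\cF$ is a complex of graded modules over the nonpositively graded ring $R$ of functions on $V$. Its cohomology is finitely generated and $X$ is quasi-compact, so $n$ exists. The part of the complex in weights $\leq n$ is a quasi-isomorphic subcomplex of $R$-modules. It has a bounded above resolution $F$ by free modules with generators of weight $\leq n$. The restriction map is $F \to F/R_{<0}F$, and $R_{<0}F$ has weights $<n$. This proves (1).

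By (1) we have a map $(\sigma^*\cF)_n \cong (\pi_*\cF)_n \to \pi_*\cF$. The functor $\sigma^*$ takes its adjoint $\pi^*(\sigma^*\cF)_n \to \cF$ to the inclusion of the summand $(\sigma^*\cF)_n$. This gives the triangle, and the last claim follows by induction on the number of weights of $\sigma^*\cF$.
\end{proof}

\begin{Lemma}\label{lem:hom}
Let $\cA \in \catD^{\leq 0}$ have weight $m$ and $\cB \in \catD^{\geq 0}$ have weight $n$. Then $\Hom(\pi^*\cA, \pi^*\cB)$ is zero if $m \neq n$, and is $\Hom(\cA,\cB)$ if $m = n$.
\end{Lemma}
\begin{proof}
By adjunction the group is $\Hom(\cA, (\cB \ot \pi_*\cO_V)_m)$. The second argument is $0$ if $m > n$ and $\cB$ if $m = n$. If $m < n$ it is the colimit of the sheaves $\cB \ot \Sym^{n-m}(V^\ell)^\vee$. By the Koszul property these lie in $\catD^{\geq n-m} \subset \catD^{\geq 1}$, so they receive no nonzero map from $\cA$.
\end{proof}

\begin{Proposition}\label{prop:bundles}
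The preimages of $\catD^{\leq 0}$ and $\catD^{\geq 0}$ under $\sigma^*$ form a Koszul t-structure $(\catC^{\leq 0}, \catC^{\geq 0})$ on $\catC := \Coh^H(V)$.
\end{Proposition}
\begin{proof}
Lemmas \ref{lem:filtration}(2) and \ref{lem:hom} give $\Hom(\catC^{\leq 0}, \catC^{\geq 1}) = 0$. It remains to find, for each $\cF \in \catC$, a map $\cF_- \to \cF$ with source in $\catC^{\leq 0}$ and cone in $\catC^{\geq 1}$. We use induction on the number of weights of $\sigma^*\cF$, starting from $\cF = 0$.

By Lemma \ref{lem:filtration}(2), $\cF$ is the fiber of a map $\cF' \to \pi^*\cA[1]$, where $\cA$ has weight $n$ and $\sigma^*\cF'$ has fewer weights, all less than $n$. By induction we have $\cF'_- \to \cF'$. The weights of $\sigma^*\cF'_- \cong \tau^{\leq 0}\sigma^*\cF'$ are again less than $n$, while $(\tau^{\geq 1}\cA)[1]$ has weight $n$ and lies in $\catD^{\geq 0}$. The same two lemmas therefore give $\Hom(\cF'_-, \pi^*(\tau^{\geq 1}\cA)[1]) = 0$. So the dotted arrow exists in
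$$ \xymatrix{ \cF'_- \ar@{.>}[r] \ar[d] & \pi^*(\tau^{\leq 0}\cA)[1] \ar[d] \\ \cF' \ar[r] & \pi^*\cA[1]. } $$
Let $\cF_- \to \cF$ be the induced map between the fibers of the rows. Then $\cF_-$ is an extension of $\cF'_-$ by $\pi^*\tau^{\leq 0}\cA$, so it lies in $\catC^{\leq 0}$. The cone of $\cF_- \to \cF$ is an extension of the cone of $\cF'_- \to \cF'$ by $\pi^*\tau^{\geq 1}\cA$, so it lies in $\catC^{\geq 1}$.

The t-structure is Koszul because $\sigma^*(\cF \ot \pi^*\cE) \cong \sigma^*\cF \ot \cE$.
\end{proof}

\subsection{Koszul t-structures on derived kernels}\label{sec:kernels}

The algebra $K := i_*\cO_Y$ is the Koszul complex of the section of $\pi^*Q$ defined by $V \to Q$. It is thus an iterated extension of the sheaves $\pi^*\Lambda^j Q^\vee[j]$. Since $\Lambda^j Q^\vee$ has weight $-j$, the functor $K \ot -$ is t-exact on $\catC$.

\begin{proof}[Proof of Theorem \ref{thm:lift}(1)]
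As $i$ is affine, $i_*$ identifies $\QCoh^H(Y)$ with the category of $K$-modules in $\QCoh^H(V)$. As $Y^\cl \subset V$ is locally cut out by finitely many equations, $\cF$ is coherent exactly when $i_*\cF$ is. So $\Coh^H(Y)$ is the category of $K$-modules in $\catC$. We check that the preimages of $\catC^{\leq 0}$ and $\catC^{\geq 0}$ form a t-structure.

Suppose $i_*\cF \in \catC^{\leq 0}$ and $i_*\cG \in \catC^{\geq 1}$. The bar resolution of $\cF$ gives
$$ \Map(\cF,\cG) \cong \Tot\, \Map(K^{\ot \bullet} \ot i_*\cF,\, i_*\cG). $$
Each term on the right is contractible, hence so is the left side.

Next, the tensor powers of $K$ span a monoidal category which acts on $\catC$ and preserves $\catC^{\leq 0}$. Recall that if a functor of module categories has a right adjoint, then the adjunction lifts to modules over any algebra, compatibly with the forgetful functors \cite[Cor. 7.3.2.7, Ex. 7.3.2.8]{HA}. Apply this to the inclusion $\catC^{\leq 0} \into \catC$, whose right adjoint is $\tau^{\leq 0}$. We find that for every $\cF \in \Coh^H(Y)$ the counit $\tau^{\leq 0} i_*\cF \to i_*\cF$ lifts to a map of $K$-modules $\cF_- \to \cF$. Its cone has underlying object $\tau^{\geq 1} i_*\cF$, so this is the required truncation.

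By construction $\Phi$ is t-exact. It is conservative because $i_*$ and $\sigma^*$ are, and uniqueness follows. The Koszul property follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(2)]
Write $i_a: Y \to V_a$ and $j_a: V_a \to W$ for the embeddings. For $\cA \in \catD$ we have $j_{a*}\pi_{V_a}^*\cA \cong \pi_W^*\cA \ot j_{a*}\cO_{V_a}$. The second factor is the Koszul complex of $W \to W/V_a$, so $j_{a*}\pi_{V_a}^*$ is t-exact. By Lemma \ref{lem:filtration}(2), $j_{a*}$ is then t-exact. Thus the conservative functor $j_{1*}i_{1*} \cong j_{2*}i_{2*}$ is t-exact for both t-structures on $\Coh^H(Y)$, and they coincide.
\end{proof}

\subsection{Simple objects}\label{sec:simples}

Write $\cA \ot \cO_{Y_Q}$ for the pullback of $\cA \in \catD$ to $Y_Q$. Linear maps $V \to P \to Q$, with $P$ and $Q$ of finite rank, induce a closed immersion $Y_P \to Y_Q$ over $V$. Pushforward along it commutes with $\Phi$, hence is t-exact, and we omit it from the notation. Restriction of functions defines
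$$ \rho: \cA \ot \cO_{Y_Q} \to \cA \ot \cO_{Y_P}. $$
The Koszul complex is functorial in $Q$, and its differential vanishes along the zero section. Hence $\Phi(\rho)$ is the map
\begin{equation}\label{eq:rho}
\bigoplus_{j \geq 0} \cA \ot \Lambda^j Q^\vee[j] \longrightarrow \bigoplus_{j \geq 0} \cA \ot \Lambda^j P^\vee[j]
\end{equation}
induced by the transpose of $P \to Q$.

\begin{Lemma}\label{lem:epimono}
If $\cA \in \catD^\hs$, then $\rho$ is a morphism in the heart. It is an epimorphism if $P \to Q$ is the inclusion of a sub-bundle, and a monomorphism if $P \to Q$ is surjective.
\end{Lemma}
\begin{proof}
By the Koszul property, $\cE \mapsto \cA \ot \cE[j]$ takes short exact sequences of locally free sheaves of weight $-j$ to short exact sequences in $\catD^\hs$. Now use (\ref{eq:rho}).
\end{proof}

Let $p := \pi \circ i: Y \to X$. By the \emph{weights} of $\cF \in \Coh^H(Y)$ we mean those of $\Phi(\cF)$. For $\cF \neq 0$ we write $\hw(\cF)$ for the component of $\Phi(\cF)$ of highest weight. Suppose $\cA$ has weight $n$ and $\cF$ has weights $\leq n$. Then $(p_*\cF)_n \cong \Phi(\cF)_n$ by Lemma \ref{lem:filtration}(1), so adjunction gives an isomorphism
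\begin{equation}\label{eq:verma}
\Hom(p^*\cA, \cF) \xrightarrow{\ \sim\ } \Hom(\cA, \Phi(\cF)_n), \qquad f \mapsto \Phi(f)_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lift}(3)]
Let $\cL \in \catD^\hs$ be simple. It has a single weight $n$. The terms of (\ref{eq:rho}) then have weights $\leq n$, and in weight $n$ the map is the identity of $\cL$. Therefore $\hw(S(\cL)) \cong \cL$, and the kernel $\cJ$ of $p^*\cL \onto S(\cL)$ has weights $<n$.

To see that $S(\cL)$ is simple, let $\cG \subset S(\cL)$ be nonzero, and let $\cA := \hw(\cG)$ have weight $m$. By (\ref{eq:verma}) there is a nonzero map
$$ p^*\cA \to \cG \into \cL \ot \cO_{Y_P}. $$
Its adjoint is a nonzero map between the pullbacks of $\cA$ and $\cL$ to $Y_P$. But $Y_P$ is a bundle, since $V \to P$ is surjective, so Lemma \ref{lem:hom} forces $m = n$. Thus $\cA$ is a nonzero subobject of $\cL$, hence equals $\cL$, and $S(\cL)/\cG$ has weights $<n$. By (\ref{eq:verma}) the epimorphism $p^*\cL \onto S(\cL)/\cG$ is zero. So $\cG = S(\cL)$.

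Conversely, let $\cF$ be simple, and let $\cL := \hw(\cF)$ have weight $n$. By (\ref{eq:verma}) a nonzero subobject $\cA \subset \cL$ gives a nonzero map $p^*\cA \to \cF$, necessarily an epimorphism. Applying $\Phi(-)_n$ shows that $\cA = \cL$. Thus $\cL$ is simple and $\cF$ is a quotient of $p^*\cL$. The map $\cJ \to \cF$ is not an epimorphism because $\Phi(\cJ)_n = 0$, so it is zero. Hence $\cF$ is a quotient of the simple object $S(\cL)$, and $\cF \cong S(\cL)$.
\end{proof}

\section{Koszul-perverse sheaves}\label{sec:KP}

We now apply Theorem \ref{thm:lift} with $H = \hGO$ and the scaling $\C^\times$. Let $\Gr_\lv$ be the $G_\cO$-orbit of a dominant coweight $\lv$ and $\Gr_{\leq \lv}$ its closure. Let $\cR_\lv$ and $\cR_{\leq \lv}$ be their preimages in $\cR$. A pair $(\lv,\mu)$ is \emph{dominant} if $\lv$ is dominant and the weight $\mu$ is dominant for the Levi subgroup centralizing $\lv$. Each Weyl group orbit of pairs contains exactly one dominant pair. We write $\cE_\mu$ for the corresponding irreducible equivariant vector bundle on $\Gr_\lv$, with both copies of $\C^\times$ acting trivially on its fiber at $t^{\lv}$. The precise form of Theorem \ref{thm:intro} is as follows.

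\begin{Theorem}\label{thm:main}
There is a t-structure on $\Coh^{\hGO}(\cR)$ for which $\Phi_1$ and $\Phi_2$ are t-exact, and either condition determines it. It is bounded and its heart $\KP$ has finite length. Up to loop and Koszul shifts, $\KP$ has one simple object $\cP_{\lv,\mu}$ for each dominant pair. This is the unique simple object pushed forward from $\cR_{\leq \lv}$ whose restriction to $\cR_\lv$ is $\cE_\mu[\frac12 \dim \Gr_\lv] \ot \cO_{\cR_\lv^\cl}$. It is given by the formula (\ref{eq:intro}).
\end{Theorem}

\subsection{Perverse coherent sheaves}\label{sec:perverse}

Let $X \subset \Gr$ be a closed $\hGO$-invariant subscheme of finite type. The nonpositive (resp. nonnegative) part of the perverse t-structure on $\Coh^{\hGO}(X)$ consists of the complexes whose $*$-restriction (resp. $!$-restriction) to each orbit $U$ lies in degrees $\leq -\frac12 \dim U$ (resp. $\geq -\frac12 \dim U$). Orbits in one component of $\Gr$ have dimensions of the same parity, and on odd components degrees are taken in $\Z + \frac12$. We need the following results of \cite[Secs. 3, 4]{AB}; see also \cite[Sec. 8]{BFM}.
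\begin{itemize}
\item These conditions define a bounded t-structure with finite-length heart. Pushforward along $X \subset X'$ is t-exact, so $\Coh^{\hGO}(\Gr)$ inherits such a t-structure.
\item For each dominant pair there is a unique simple object $\cL_{\lv,\mu}$ on $\Gr_{\leq \lv}$ restricting to $\cE_\mu[\frac12 \dim \Gr_\lv]$ on $\Gr_\lv$. Up to twists by characters of $\C^\times \times \C^\times$, the pushforwards of these are exactly the simple objects on $\Gr$.
\end{itemize}

From the definition, tensoring with a locally free sheaf is t-exact. We now transport the perverse t-structure by the autoequivalence which is $[-n]$ in scaling weight $n$. The result is a Koszul t-structure, and it is the one we use from here on. Its simple objects on $\Gr$ are the $\cL_{\lv,\mu}$ up to \emph{loop shifts} (twists by characters of loop rotation) and \emph{Koszul shifts} (twists by the scaling character of weight $-j$, followed by $[j]$).

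\subsection{The space of triples}\label{sec:triples}

Call $(X,k)$ a \emph{stage} if $X \subset \Gr$ is as above and
$$ t^k N_\cO \subset gN_\cO \subset t^{-k}N_\cO $$
for all scheme-valued points $[g]$ of $X$. Given $X$, this holds for all large $k$. Put $W := X \times t^{-k}N_\cO$, $V_1 := X \times N_\cO$, and $V_2 := \cT|_X$. The quotient of two nested lattices in $N_\cK$ is locally free of finite rank over the base. So $V_1$ and $V_2$ are sub-bundles of $W$ in the sense of Section \ref{sec:koszul}, and $V_1 \to W/V_2$ factors as
\begin{equation}\label{eq:PQ}
V_1 \onto P^k := N_\cO/t^kN_\cO \longrightarrow Q^k := t^{-k}N_\cO/gN_\cO.
\end{equation}
Set $\cR_X^k := V_1 \times_W V_2$. Filtered colimits commute with fiber products, so these schemes present the ind-scheme $\cR$, and
$$ \Coh^{\hGO}(\cR) = \colim_{(X,k)} \Coh^{\hGO}(\cR_X^k). $$
By base change the functors $\Phi_a: \Coh^{\hGO}(\cR_X^k) \to \Coh^{\hGO}(X)$ commute with the transition functors. Their colimits are the functors $\Phi_a$ of the introduction.

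\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:lift}, each stage carries a t-structure for which both compositions
$$ \Coh^{\hGO}(\cR_X^k) \xrightarrow{\ \Phi_a\ } \Coh^{\hGO}(X) \longrightarrow \Coh^{\hGO}(\Gr) $$
are conservative and t-exact. It is therefore the preimage of the t-structure on $\Coh^{\hGO}(\Gr)$ under either one. Every object and morphism of $\Coh^{\hGO}(\cR)$ comes from a stage. Hence in the colimit the $\Phi_a$ are conservative, the two preimages agree, and they satisfy the axioms of a t-structure. Uniqueness, boundedness and finite length follow from conservativity.

Next, let $S_X^k$ denote the image construction attached to (\ref{eq:PQ}). It commutes with the transition functors. When $X$ grows and $k$ is fixed, this holds because pushforward is t-exact and, by base change, carries $\rho$ to $\rho$. When $X$ is fixed and $k \leq k'$, the map $P^{k'} \to Q^{k'}$ factors as
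$$ P^{k'} \onto P^k \to Q^k \into Q^{k'}. $$
By Lemma \ref{lem:epimono}, the map $\rho$ for $k'$ is then the map $\rho$ for $k$ preceded by an epimorphism and followed by a monomorphism, so the two have the same image. Thus (\ref{eq:intro}) does not depend on the stage.

On either $\cR$ or $\Gr$, an object coming from the heart of a stage is simple exactly when it is simple at all later stages. Indeed, the transition functors are conservative and t-exact, and every subobject is defined at some stage. Theorem \ref{thm:lift}(3) now shows that $S$ and $\hw$ are inverse bijections between the simple objects on $\Gr$ and those of $\KP$. Both commute with loop and Koszul shifts. We set $\cP_{\lv,\mu} := S(\cL_{\lv,\mu})$, which may be computed with $X = \Gr_{\leq \lv}$.

Finally, we restrict to the open orbit $U := \Gr_\lv$ of this $X$. Give $\Coh^{\hGO}(U)$ the standard t-structure, shifted by $\frac12 \dim U$ and regraded, and apply Section \ref{sec:koszul} to $U$. Restriction from $X$ to $U$ is t-exact. Restriction from $\cR_X^k$ to the preimage of $U$ commutes with $\Phi_1$, so it is t-exact as well and commutes with $S$. Since $U$ is an orbit, $P^k \to Q^k$ has constant rank on $U$ and factors as $P^k \onto I \into Q^k$ with $I$ a sub-bundle. The derived kernel $Y_I$ is classical and has the same classical truncation as $Y_{Q^k}$, so it is $\cR_\lv^\cl$. For any simple $\cL$ on $X$, Lemma \ref{lem:epimono} therefore gives
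$$ S(\cL)|_{\cR_\lv} \cong \cL|_U \ot \cO_{\cR_\lv^\cl}. $$
So $\cP_{\lv,\mu}$ has the stated restriction. If another simple object $S(\cL)$ on $\cR_{\leq \lv}$ has the same one, applying $\hw$ gives $\cL|_U \cong \cE_\mu[\frac12 \dim U]$, and so $\cL \cong \cL_{\lv,\mu}$.
\end{proof}

\section{Convolution}\label{sec:conv}

We close by recovering \cite[Thm. 5.1]{CW2}. The base change computation below is the one made there, with Lemma \ref{lem:filtration} taking the place of a composition series.

\begin{Proposition}\label{prop:conv}
For $\cF, \cG \in \Coh^{\hGO}(\cR)$, the sheaf $\Phi_2(\cF * \cG)$ is an iterated extension of the sheaves $\Phi_2(\cF)_n * \Phi_2(\cG)$. Consequently $\KP$ is a monoidal subcategory, and convolution on either side with one of its objects is t-exact.
\end{Proposition}

The product is constructed in \cite[Sec. 5.2]{CW2}, after \cite{BFN}. It is given by $\cF * \cG := m_* d^*(\cF \tbox \cG)$, in terms of a diagram of Cartesian squares
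$$ \xymatrix{
\cR \ttimes \cR \ar[d]_{i_2 \ttimes \id} & \mathcal{S} \ar[l]_-{d} \ar[r]^-{m} \ar[d] & \cR \ar[d]^{i_2} \\
\cT \ttimes \cR & \Gr \ttimes \cR \ar[l]_-{\widetilde{d}} \ar[r]^-{\widetilde{m}} & \cT. } $$
Here $\ttimes$ and $\tbox$ denote twisted products. The map $\widetilde{d}$ is a section of $\pi \ttimes \id$, where $\pi: \cT \to \Gr$. The map $\widetilde{m}$ is $\id \ttimes i_2$ followed by the base change $\Gr \ttimes \cT \to \cT$ of the multiplication $\Gr \ttimes \Gr \to \Gr$. These pullbacks and pushforwards preserve coherence and satisfy base change \cite{CW2, CWtm}.

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Consider the exact functor $\Psi := \sigma_2^*\, \widetilde{m}_*\, \widetilde{d}^{\,*}(- \tbox \cG)$ on $\Coh^{\hGO}(\cT)$. Base change in the left square gives $\Psi(i_{2*}\cF) \cong \Phi_2(\cF * \cG)$. The descriptions of $\widetilde{d}$ and $\widetilde{m}$ give
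$$ \Psi(\pi^*\cA) \cong \sigma_2^*\, \widetilde{m}_*(\cA \tbox \cG) \cong \cA * \Phi_2(\cG). $$
The first claim follows from Lemma \ref{lem:filtration}(2) applied to $i_{2*}\cF$.

On $\Gr$, the convolution of two perverse coherent sheaves is perverse \cite[Sec. 8]{BFM}. Scaling weights add under convolution, so the regraded heart is closed under it too. By the first claim the same is true of $\KP$, and t-exactness follows because the t-structure is bounded. The unit $\cO_{\cR_0^\cl}$ is $\cP_{0,0}$.
\end{proof}

\begin{thebibliography}{CWtm}

\bibitem[AJS]{AJS} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, and M. J. Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[AB]{AB} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[BFK]{BFK} M. Ballard, D. Favero, and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

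\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg, and I. Mirkovi\'c, \emph{Equivariant homology and K-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005).

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, and H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal{N}=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\bibitem[Cau]{Cau} S. Cautis, \emph{Abelian Hall categories}, arXiv:2508.04631.

\bibitem[CV]{CV} S. Cautis and E. Vasserot, \emph{Duality functors for Coulomb branches I}, arXiv:2609.39122.

\bibitem[CW]{CW2} S. Cautis and H. Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal{N}=2$ gauge theories}, arXiv:2306.03023.

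\bibitem[CWtm]{CWtm} S. Cautis and H. Williams, \emph{Tamely presented morphisms and coherent pullback}, arXiv:2306.03119.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HN]{HN} R. Holmes and D. Nakano, \emph{Brauer-type reciprocity for a class of graded associative algebras}, J. Algebra \textbf{144} (1991).

\bibitem[Lia]{Lia} S. Liang, \emph{A coherent version of geometric Satake equivalence}, arXiv:2601.07390.

\bibitem[Lur]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Orl]{Orl} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. \textbf{270} (2009).

\bibitem[Pol]{Pol} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

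\end{thebibliography}

\end{document}
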